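\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Zzz}{\mathbb Z}
\newcommand{\Rrr}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\SSSS}{{\mathfrak S}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Counting Eulerian cycles in the graph of overlapping permutations\\
and universal cycles for permutations}
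\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg, Kitaev and Steingr\'{\i}msson asked for the number of Eulerian cycles in the graph of overlapping permutations, whose edges are the permutations of length $N$. We express this number exactly as a product of determinants indexed by integer partitions, and we prove that it equals
$$ (N!)^{(N-1)!}\exp\left(-(1+o(1))\sqrt{\frac{\pi}{2N}}\left(\frac{2}{e\log 2}\right)^{N}\right). $$
We also prove that almost every Eulerian cycle comes from a universal cycle for permutations on at most $2N^{3}\log N$ symbols. Consequently, the same formula counts the universal cycles for permutations of length $N$, where two of them are identified if they list the permutations in the same cyclic order.
\end{abstract}

\section{Introduction and preliminaries}

A {\em De Bruijn sequence} is a cyclic word in which each string of length $N$ over a $q$-letter alphabet occurs once as a block of consecutive letters. These sequences are the Eulerian cycles of a De Bruijn graph, and their number is
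\begin{equation}
  \frac{(q!)^{q^{N-1}}}{q^{N}}.
  \label{equation_de_Bruijn}
\end{equation}
This was proved by Flye Sainte-Marie~\cite{Flye} for $q=2$ and by van Aardenne-Ehrenfest and De Bruijn~\cite{AB} for all $q$. Our subject is the corresponding count for permutations.

Throughout, $n\geq 2$ and $N=n+1$. We write $[n]=\{1,\ldots,n\}$, and logarithms are natural. The {\em standardization} of a list of distinct numbers is the permutation with the same relative order. The {\em graph of overlapping permutations} $G(n)$ is the directed multigraph with vertex set $\SSSS_{n}$ and edge set $\SSSS_{N}$, in which an edge $\sigma$ leads from the standardization of its first $n$ letters to that of its last $n$ letters. An {\em Eulerian cycle} is a closed walk using each edge once, taken up to cyclic shift. Let $E_{n}$ be the number of Eulerian cycles in $G(n)$.

The graph was introduced by Chung, Diaconis and Graham~\cite{CDG} in order to study {\em universal cycles} for $\SSSS_{N}$. These are the cyclic words of $N!$ integers whose blocks of $N$ consecutive letters standardize to all the permutations in $\SSSS_{N}$. For instance, $145243$ is a universal cycle for $\SSSS_{3}$. The blocks of a universal cycle form an Eulerian cycle in $G(n)$. We call two universal cycles {\em equivalent} if they give the same Eulerian cycle, and we let $U_{N}$ be the number of equivalence classes. It is not automatic that an Eulerian cycle comes from a universal cycle, since the inequalities it imposes must be consistent all the way around. That they always are was conjectured in~\cite{CDG,Hurlbert}.

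Hurlbert~\cite{Hurlbert} proved that universal cycles exist, and further constructions are given in~\cite{GKSZ,KLSS}. Johnson~\cite{Johnson} showed that $N+1$ symbols suffice, and that the number of universal cycles on so few symbols lies between $420^{(N-1)!/24}$ and $(N+1)2^{N!-N}$. For the related universal cycles of $k$-permutations, which belong to a different graph, some small cases are counted in~\cite{Chang_Xue} and~\cite[Section~7.2.1.2]{Knuth}. Ehrenborg, Kitaev and Steingr\'{\i}msson~\cite{EKS} counted the short cycles in the $312$-avoiding part of $G(n)$, and Asplund and Fox~\cite{Asplund_Fox} counted the $2$-cycles of $G(n)$ itself. Question~8.3 of~\cite{EKS} asks for an analogue of~\eqref{equation_de_Bruijn} for $E_{n}$, and reports that the first values have small prime factors. The BEST theorem gives the bounds $(n!)^{n!}\leq E_{n}\leq (N!)^{n!}$, and a similar lower bound for $U_{N}$ can be extracted from the construction in~\cite{KLSS}. These bounds differ by the factor $N^{n!}$, and we know of no earlier formula, exact or asymptotic, for either number.

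We prove three results. The first, Theorem~\ref{theorem_product}, is the exact formula
\begin{equation}
  E_{n}=(n!)^{n!-1}\prod_{k=2}^{n}\ \prod_{\mu\vdash k}\det(NI-J_{\mu})^{m_{\mu}}.
  \label{equation_product}
\end{equation}
Here $J_{\mu}$ is an explicit integer matrix that describes the juggling of $k$ balls with throws of height at most $n$, and the exponent $m_{\mu}$ does not depend on $n$. We do not evaluate these determinants in closed form. The formula does show that the prime factors of $E_{n}$ are small compared with $E_{n}$. It also shows that, for $n\geq 3$, no product or quotient of factorials of integers up to $2n$ can equal $E_{n}$.

The second result, Theorem~\ref{theorem_asymptotic}, is that
\begin{equation}
  E_{n}=\frac{(N!)^{n!}}{N!}\,\exp\left(-(1+o(1))\sqrt{\frac{\pi}{2N}}\;\gamma^{N}\right),
  \qquad \gamma=\frac{2}{e\log 2}=1.0614\ldots
  \label{equation_asymptotic}
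\end{equation}
The first factor is the direct analogue of~\eqref{equation_de_Bruijn}, since $G(n)$ has degree $N$, with $n!$ vertices and $N!$ edges. The second factor, which is doubly exponentially small, has no counterpart for words. It is caused by an excess of closed walks whose length is just below $N$.

The third result, Theorem~\ref{theorem_universal}, says that all but an exponentially small proportion of the Eulerian cycles come from universal cycles, and even from universal cycles on at most $2N^{3}\log N$ symbols. Thus the conjecture of~\cite{CDG,Hurlbert} holds for almost all Eulerian cycles; we make no claim about all of them. In particular,
$$ U_{N}=(1+o(1))\,E_{N-1}, $$
so that~\eqref{equation_product} and~\eqref{equation_asymptotic} also count the universal cycles for permutations.

In Section~\ref{section_walks} we reduce the computation of $E_{n}$ to the spectrum of $G(n)$. Section~\ref{section_orders} describes a filtration of the space of functions on permutations. In Section~\ref{section_product} we show that the adjacency matrix acts on its quotients by juggling, which gives~\eqref{equation_product}. The resulting estimates for closed walks, in Section~\ref{section_closed}, lead to~\eqref{equation_asymptotic} in Section~\ref{section_asymptotic}. In Section~\ref{section_random} we compare a random Eulerian cycle with a random walk, and in Section~\ref{section_universal} we apply this to universal cycles. Section~\ref{section_open} contains some open problems.

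\section{Walks and Eulerian cycles}
\label{section_walks}

An edge leaving a vertex of $G(n)$ is a choice of one of the $N$ possible positions of a new last letter relative to the $n$ given letters, and similarly for an entering edge. Hence all in-degrees and out-degrees equal $N$. A sequence $g$ of distinct real numbers {\em realizes} the walk whose edges are the standardizations of the blocks $g(i),\ldots,g(i+n)$. Every finite or bi-infinite walk has a realization, because the terms can be chosen one at a time, each from a non-empty open interval.

Let $A$ be the adjacency matrix of $G(n)$, so that $P=A/N$ is doubly stochastic. Let $\Omega$ be the matrix of the same size with all entries $1/n!$. We write
$$ W_{d}=\tr A^{d} \qquad\text{and}\qquad \tau_{d}=\tr P^{d}=W_{d}/N^{d}, $$
so $W_{d}$ is the number of closed walks of length $d$ with a given starting point on the walk.

\begin{lemma}
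\label{lemma_mixing}
\begin{itemize}
\item[(a)] If $0\leq s\leq n$ and $t\geq s$, then the entries of $P^{t}$ are at most $4^{n}N^{-s}$.
\item[(b)] The entries of $P^{t}-\Omega$ have absolute value at most $(1-e^{-N})^{\lfloor t/n\rfloor}$.
\end{itemize}
\end{lemma}
\begin{proof}
A walk of length $s\leq n$ from $x$ to $y$ is realized by a permutation of length $n+s$ in which $x$ determines the relative order of the first $n$ letters and $y$ that of the last $s$ letters. There are $\binom{n+s}{s}\leq 4^{n}$ such permutations. This proves (a) for $t=s$, and the rows of $P^{t}$ are averages of rows of $P^{s}$.

Any two vertices are joined by a walk of length $n$, obtained by writing one after the other. Hence $P^{n}=\alpha\Omega+(1-\alpha)R$, where $R$ is doubly stochastic and $\alpha=n!/N^{n}\geq e^{-N}$. For $t=qn+s$ this gives $P^{t}-\Omega=(1-\alpha)^{q}(R^{q}P^{s}-\Omega)$, which proves (b).
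\end{proof}

We will use part (b) in the following form. With $t_{0}=n\lceil e^{2N}\rceil$, for all vertices $x$ and $y$,
\begin{equation}
  \sum_{t\geq t_{0}}\left|P^{t}(x,y)-1/n!\right|\leq n e^{N}\exp(-e^{N}).
  \label{equation_tail}
\end{equation}
Part (b) also shows that $N$ is a simple eigenvalue of $A$ and that all other eigenvalues have smaller modulus.

We recall two classical theorems; see~\cite{AB} and~\cite[Section~5.6]{Stanley}. An {\em arborescence} with root $r$ is a spanning tree directed towards $r$. Fix an edge $\sigma_{0}$ leaving $r$. Read an Eulerian cycle starting with $\sigma_{0}$, and record at each vertex the order in which the outgoing edges are used. The {\em BEST theorem} says that this is a bijection onto the families of orders in which $\sigma_{0}$ is first at $r$, and the last edges at the other vertices form an arborescence with root $r$. The {\em matrix-tree theorem} says that, in any directed graph, the number of arborescences with root $r$ is the determinant of the Laplacian with row and column $r$ deleted. For $G(n)$ the Laplacian is $NI-A$. Since in-degrees equal out-degrees, the determinant is $\frac{1}{n!}\prod_{\lambda\neq N}(N-\lambda)$, where $\lambda$ runs over the eigenvalues of $A$ with multiplicity.

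\begin{proposition}
\label{proposition_BEST}
We have
$$ E_{n}=(n!)^{n!-1}\prod_{\lambda\neq N}(N-\lambda)=(N!)^{n!-1}\exp(-\Lambda_{n}),
\qquad\text{where}\quad \Lambda_{n}=\sum_{d\geq 1}\frac{\tau_{d}-1}{d}. $$
\end{proposition}
\begin{proof}
Each arborescence corresponds to $(n!)^{n!}$ Eulerian cycles, which gives the first equality. For the second, expand $\log(1-\lambda/N)$ in a power series and use $\sum_{\lambda\neq N}(\lambda/N)^{d}=\tau_{d}-1$.
\end{proof}

This way of counting trees through closed walks is standard; see for instance McKay~\cite{McKay}.

\section{Functions on linear orders}
\label{section_orders}

The material in this section is essentially known. The basis below goes back to Varchenko and Gelfand~\cite{VG}, and the decomposition appears in various forms in~\cite{CJS,Even_Zohar,RSW}. Up to a sign twist, the character is the one studied by Reiner and Webb~\cite{Reiner_Webb}. We give short proofs of what we need.

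For a finite set $S$ of integers, let $V(S)$ be the space of rational-valued functions on the linear orders of $S$. If $T\subseteq S$, we regard $V(T)$ as the subspace of functions that depend only on the restriction of the order to $T$. Define
$$ D(S)=V(S)\Big/\sum_{T\subsetneq S}V(T). $$
A bijection $S\to S'$ induces, by renaming, isomorphisms $V(S)\to V(S')$ and $D(S)\to D(S')$. We call these maps {\em transport} along the bijection. They are compatible with composition, so the permutations of $S$ act on $D(S)$.

\begin{lemma}
\label{lemma_filtration}
Let $F_{k}$ be the sum of the subspaces $V(T)$ of $V(S)$ with $|T|\leq k$, and let $F_{-1}=0$. Then the natural map $\bigoplus_{|T|=k}D(T)\to F_{k}/F_{k-1}$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $[i\prec j]$ be the function that is $1$ on the orders in which $i$ is below $j$, and $0$ on the others. A {\em monomial} is a product, possibly empty, of factors $[i\prec j]$ with $i<j$ in which no second index $j$ is repeated. Its {\em support} is the set of indices that occur in it.

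Let $j$ be the largest integer in $S$. Once an order of $S\setminus\{j\}$ is fixed, the functions $1$ and $[i\prec j]$, for $i\in S\setminus\{j\}$, form a basis for the functions of the position of $j$. By induction, the monomials with support contained in $S$ form a basis of $V(S)$. The same holds for each $T\subseteq S$. Hence the monomials with support exactly $T$ give a basis of $D(T)$, and those with support of size $k$ give a basis of $F_{k}/F_{k-1}$.
\end{proof}

Write $\cyc(\beta)$ for the number of cycles of a permutation $\beta$, and $\Fix(\beta)$ for its set of fixed points.

\begin{lemma}
\label{lemma_character}
The trace of a permutation $\beta$ of $S$ on $D(S)$ is
\begin{equation}
  \chi(\beta)=\sum_{X\subseteq\Fix(\beta)}(-1)^{\cyc(\beta)-|X|}\,|X|!.
  \label{equation_character}
\end{equation}
\end{lemma}
\begin{proof}
Let $T$ be a union of cycles of $\beta$. The trace of $\beta$ on $V(T)$ is $|T|!$ if $T\subseteq\Fix(\beta)$, and $0$ otherwise. By Lemma~\ref{lemma_filtration} it is also the sum of the traces of $\beta$ on $D(T')$, over the unions of cycles $T'\subseteq T$. Now apply inclusion-exclusion to the set of cycles.
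\end{proof}

In particular, the dimension of $D([k])$ is the number of derangements of $[k]$, and $D([1])=0$. For a partition $\mu$ of $k$, let $\rho_{\mu}$ be the irreducible representation of $\SSSS_{k}$ indexed by $\mu$, written with integer matrices. Its multiplicity in $D([k])$ is
\begin{equation}
  m_{\mu}=\frac{1}{k!}\sum_{\beta\in\SSSS_{k}}\chi(\beta)\tr\rho_{\mu}(\beta).
  \label{equation_multiplicity}
\end{equation}

\section{Juggling and the product formula}
\label{section_product}

The {\em juggling graph} has the subsets $S$ of $[n]$ as its vertices, which are called {\em states}. One thinks of $S$ as the set of times at which the balls now in the air will land; see~\cite{BEGW,Chung_Graham}. Write $S-1=\{s-1 : s\in S\}$. We give each edge $S\to S'$ a height, a weight and a bijection from $S$ to $S'$, as follows.
\begin{itemize}
\item[(i)] If $1\notin S$, there is one edge leaving $S$, and it goes to $S'=S-1$. It has height $0$, weight $N$, and bijection $s\mapsto s-1$.
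\item[(ii)] If $1\in S$, then for each $h\in[n]$ with $h\notin S-1$ there is an edge to the set $S'$ obtained from $S-1$ by replacing $0$ with $h$. It has height $h$ and weight $1$. Its bijection sends $1$ to $h$ and every other $s$ to $s-1$.
\end{itemize}

Identify a permutation $y\in\SSSS_{n}$ with the order on $[n]$ in which $i$ is below $j$ if $y_{i}<y_{j}$. The transpose of $A$ then becomes an operator $\mA$ on $V([n])$. Namely, $(\mA f)(y)$ is the sum of $f(x)$ over the edges $x\to y$ of $G(n)$.

\begin{proposition}
\label{proposition_juggling}
The operator $\mA$ preserves each subspace $F_{k}$ of $V([n])$. The map it induces on $F_{k}/F_{k-1}=\bigoplus_{|S|=k}D(S)$ is given on $D(S)$ by the weighted sum of the transports along the edges of the juggling graph leaving $S$.
\end{proposition}
\begin{proof}
Let $|S|=k$ and $f\in V(S)$, and let $f^{-}\in V(S-1)$ be the transport of $f$ along $s\mapsto s-1$. The edges of $G(n)$ entering $y$ are the $N$ extensions of the order $y$ to $\{0,1,\ldots,n\}$, and $(\mA f)(y)$ is the sum of the values of $f^{-}$ on these extensions. If $1\notin S$, then $f^{-}$ does not depend on the position of $0$, so $\mA f=Nf^{-}$.

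Suppose that $1\in S$, and put $R=(S-1)\setminus\{0\}$. In an extension, the element $0$ is either immediately below some $h\in[n]$ or above everything. If it is immediately below $h$ and $h\notin R$, then $0$ and $h$ compare in the same way with all elements of $R$. So this term of $\mA f$ is the transport of $f$ along the edge of height $h$. In each of the other cases, the order on $R\cup\{0\}$ is determined by the order on $R$. So these terms belong to $V(R)\subseteq F_{k-1}$.
\end{proof}

For $1\leq r\leq k$, let $c_{r}\in\SSSS_{k}$ be the cycle that sends $1$ to $r$ and sends $i$ to $i-1$ for $2\leq i\leq r$. For a partition $\mu$ of $k$, define a block matrix $J_{\mu}$ with rows and columns indexed by the $k$-element states. Its block in position $(S',S)$ is
$$ \begin{cases}
 NI & \text{if there is an edge $S\to S'$ of height $0$,}\\
 \rho_{\mu}(c_{r}) & \text{if there is an edge $S\to S'$ whose height is the $r$th smallest element of $S'$,}\\
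 0 & \text{if there is no edge $S\to S'$.}
\end{cases} $$

\begin{theorem}
\label{theorem_product}
The characteristic polynomial of $G(n)$ is $(z-N)\prod_{k=2}^{n}\prod_{\mu\vdash k}\det(zI-J_{\mu})^{m_{\mu}}$, where $m_{\mu}$ is given by~\eqref{equation_character} and~\eqref{equation_multiplicity}. The number of Eulerian cycles in $G(n)$ is
$$ E_{n}=(n!)^{n!-1}\prod_{k=2}^{n}\ \prod_{\mu\vdash k}\det(NI-J_{\mu})^{m_{\mu}}. $$
\end{theorem}
\begin{proof}
Identify each $k$-element state with $[k]$ by the increasing bijection. The bijection on an edge of type (i) becomes the identity, and that on an edge of type (ii) becomes $c_{r}$. Now decompose $D([k])$ into irreducible representations. By Proposition~\ref{proposition_juggling}, the action of $\mA$ on $F_{k}/F_{k-1}$ is the direct sum of $m_{\mu}$ copies of $J_{\mu}$, over all $\mu\vdash k$. The quotient for $k=0$ gives the eigenvalue $N$, and that for $k=1$ is zero. The formula for $E_{n}$ follows from Proposition~\ref{proposition_BEST}.
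\end{proof}

\begin{example}
We have $D([2])=\rho_{(1,1)}$ and $D([3])=\rho_{(2,1)}$. For $n=2$ the only determinant is $3+1=4$, so $E_{2}=8$. For $n=3$, with the states in the order $12,13,23$,
$$ J_{(1,1)}=\begin{pmatrix} -1&1&4\\ -1&0&0\\ 0&-1&0\end{pmatrix}
\qquad\text{and}\qquad J_{(2,1)}=\rho_{(2,1)}(c_{3}). $$
The two determinants are $80$ and $21$, so $E_{3}=6^{5}\cdot 80\cdot 21=13063680$. For $n=4$, the values $k=2,3,4$ contribute $22500$, $479400$ and $2336256$, so
$$ E_{4}=2^{83}\cdot 3^{29}\cdot 5^{6}\cdot 13^{2}\cdot 17\cdot 47. $$
\end{example}

The next result concerns the small prime factors observed in~\cite{EKS}. The logarithm of its upper bound is $(n!)^{1/2+o(1)}$, whereas $\log E_{n}>n!$.

\begin{corollary}
For $n\geq 3$, the largest prime factor of $E_{n}$ is at least $2n+1$ and at most $(2N)^{2^{n}\sqrt{n!}}$.
\end{corollary}
\begin{proof}
The matrix $J_{\mu}$ has at most $2^{n}\sqrt{n!}$ rows. If $m_{\mu}>0$, its eigenvalues are eigenvalues of $A$, and so have modulus at most $N$. Hence each determinant that occurs in Theorem~\ref{theorem_product} is a non-zero integer of absolute value at most $(2N)^{2^{n}\sqrt{n!}}$.

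The lower bound holds for $n=3$, so let $n\geq 4$. The factor with $k=n$ is the determinant of $N-c_{n}$ on $D([n])$. This space has dimension at least $n$, and by~\eqref{equation_character} the powers of $c_{n}$ other than the identity have trace $\pm 1$ on it. Therefore every $n$th root of unity is an eigenvalue of $c_{n}$, and $N^{n}-1$ divides $E_{n}$. By Zsigmondy's theorem~\cite{Zsigmondy}, there is a prime $p$ modulo which $N$ has order $n$. Then $p\equiv 1 \bmod n$ and $p\neq N$, so $p\geq 2n+1$.
\end{proof}

\section{Closed walks}
\label{section_closed}

To estimate $\Lambda_{n}$ we need information on $\tau_{d}$ for all $d$. Let $\Gamma$ be the multigraph on $\Zzz_{d}$ with an edge of height $h$ from $t$ to $t+h$ for each $t\in\Zzz_{d}$ and $h\in[n]$. Let $H$ be its adjacency matrix. The {\em gaps} of a non-empty set $B\subseteq\Zzz_{d}$ are the $|B|$ positive distances from each element to the next one around the cycle; their sum is $d$. We call $B$ {\em admissible} if all its gaps are at most $n$. For a matrix $Y$, let $Y[M]$ be its principal submatrix on the set $M$. The empty matrix has determinant $1$.

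\begin{lemma}
\label{lemma_trace}
For all $d\geq 1$,
\begin{equation}
  \tau_{d}=\sum_{(B_{1},\ldots,B_{j})}N^{-|B_{1}|-\cdots-|B_{j}|}\,\det\big((I-H/N)[M]\big),
  \label{equation_trace}
\end{equation}
where the sum is over all lists of $j\geq 0$ disjoint admissible sets, and $M$ is the complement of their union. Each determinant in the sum lies in the interval $(0,1]$.
\end{lemma}
\begin{proof}
By Proposition~\ref{proposition_juggling}, $W_{d}$ is a sum over the closed walks of length $d$ in the juggling graph. A walk contributes the product of its weights times $\chi(\beta)$, where $\beta$ is the composition of the bijections on its edges.

We use the usual encoding of such a walk by a periodic bijection~\cite{BEGW}. Extend the walk periodically to states $S_{t}$, $t\in\Zzz$. Let $h_{t}$ be the height of the edge $S_{t-1}\to S_{t}$, and put $\varphi(t)=t+h_{t}$ and $R_{t}=S_{t}+t$. If $t\notin R_{t-1}$, then $\varphi(t)=t$ and $R_{t}=R_{t-1}$. If $t\in R_{t-1}$, then $\varphi(t)\notin R_{t-1}$, and $R_{t}$ is obtained from $R_{t-1}$ by replacing $t$ with $\varphi(t)$. It follows that
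$$ R_{t}=\{\varphi(s) : s\leq t<\varphi(s)\} $$
and that $\varphi$ is a bijection of $\Zzz$ with $\varphi(t+d)=\varphi(t)+d$ and $0\leq\varphi(t)-t\leq n$. Conversely, each such bijection defines a closed walk by the displayed formula. Reducing modulo $d$, we see that the closed walks correspond to the families $\mC$ of vertex-disjoint cycles in $\Gamma$. The vertices not covered by $\mC$ are the $t$ with $h_{t}=0$, and each has weight $N$.

The {\em winding number} of a cycle in $\Gamma$ is the sum of its heights divided by $d$. Each infinite orbit $O$ of $\varphi$ contains exactly one element of $S_{0}$, namely its first positive element. The permutation $\beta$ sends this element to the first positive element of $O-d$. A cycle of winding number $c$ lifts to exactly $c$ orbits, and translation by $d$ permutes these cyclically. So the cycle lengths of $\beta$ are the winding numbers of the cycles in $\mC$. Lemma~\ref{lemma_character} now gives
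$$ W_{d}=\sum_{\mC}N^{\#\{\text{uncovered vertices}\}}\sum_{X}(-1)^{|\mC|-|X|}\,|X|!, $$
where $X$ runs over the sets of cycles in $\mC$ that have winding number $1$.

A cycle of winding number $1$ is determined by its vertex set, and the sets that occur are precisely the admissible ones. Thus $X$, together with one of its $|X|!$ orderings, is a list $(B_{1},\ldots,B_{j})$. For a fixed list, the sum over the remaining cycles is the cycle expansion of $\det((NI-H)[M])$. Dividing by $N^{d}$ gives~\eqref{equation_trace}.

Finally, $Y=(H/N)[M]$ is non-negative and has row sums at most $n/N<1$. Therefore $\det(I-Y)=\exp(-\sum_{p\geq 1}\tr(Y^{p})/p)$ lies in $(0,1]$.
\end{proof}

Let $b_{d}$ be the number of ordered set partitions of $[d]$. We use the standard formulas (see~\cite{FS})
\begin{equation}
  b_{d}=\sum_{i\geq 0}\frac{i^{d}}{2^{i+1}}
  \qquad\text{and}\qquad
  b_{d}\sim\frac{d!}{2(\log 2)^{d+1}}.
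  \label{equation_Bell}
\end{equation}
Also put $u_{d}=\sum_{i\geq 0}2^{-i-1}(1+i/N)^{d}$.

\begin{lemma}
\label{lemma_short}
For $d\leq n$ we have $\tau_{d}\leq u_{d}$ and
\begin{equation}
  \tau_{d}=\frac{1}{N^{d}}\sum_{i\geq 0}\frac{1}{2^{i+1}}\prod_{\omega^{d}=1}(N+i-\omega-\omega^{2}-\cdots-\omega^{n}).
  \label{equation_short}
\end{equation}
\end{lemma}
\begin{proof}
Every non-empty set is admissible, so $b_{d-|M|}$ lists have complement $M$. Hence
$$ \tau_{d}=\sum_{i\geq 0}2^{-i-1}\sum_{M\subseteq\Zzz_{d}}(i/N)^{d-|M|}\det\big((I-H/N)[M]\big). $$
Replacing each determinant by $1$ gives $\tau_{d}\leq u_{d}$. The inner sum equals $\det((1+i/N)I-H/N)$, and the circulant matrix $H$ has the eigenvalues $\omega+\cdots+\omega^{n}$, where $\omega^{d}=1$.
\end{proof}

For longer walks a bound is enough. What matters is that the constant in it is smaller than $\gamma=1.0614\ldots$

\begin{lemma}
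\label{lemma_long}
For $d>n$ we have $\tau_{d}\leq N\kappa^{n}$, where $\kappa=e^{e-2}-1=1.0509\ldots$
\end{lemma}
\begin{proof}
Let $p_{d}$ be the sum of $N^{-|B|}$ over the admissible subsets $B$ of $\Zzz_{d}$. An admissible set meets every arc of $n$ consecutive residues, so $j\leq n$ in~\eqref{equation_trace}. Ignoring disjointness, we get $\tau_{d}\leq\sum_{j=0}^{n}p_{d}^{\,j}$. It remains to show that $p_{d}\leq\kappa$ for $d>n$.

First let $n<d\leq 2n$, and put $a=1+1/N$ and $s=d/N$, so that $1\leq s<2$. The non-empty sets have total weight $a^{d}-1$. A set that is not admissible has exactly one gap larger than $n$. There are $d$ choices for the element at which this gap starts, the next $n$ residues are absent, and the other $d-N$ residues are unrestricted. Therefore
$$ p_{d}=a^{d}-1-s\,a^{d-N}=a^{d-N}(a^{N}-s)-1\leq e^{s-1}(e-s)-1\leq e^{e-2}-1, $$
since $e^{s-1}(e-s)$ is largest at $s=e-1$.

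Next, the gaps of an admissible set form a cyclic composition of $d$. If the gap that covers the step from $0$ to $1$ has length $h$, it can be placed in $h$ ways. So, as in~\cite[Proposition~3.1]{EKS},
$$ \sum_{d\geq 1}p_{d}z^{d}=\frac{z\psi'(z)}{1-\psi(z)},\qquad\text{where}\quad \psi(z)=\frac{z+z^{2}+\cdots+z^{n}}{N}. $$
Hence $p_{d}=(p_{d-1}+\cdots+p_{d-n})/N$ for $d>n$. By induction, the bound $p_{d}\leq\kappa$ extends to all $d>2n$.
\end{proof}

\section{The asymptotic number of Eulerian cycles}
\label{section_asymptotic}

\begin{theorem}
\label{theorem_asymptotic}
The number of Eulerian cycles in $G(n)$ is $(N!)^{n!-1}\exp(-\Lambda_{n})$, where, as $n\to\infty$,
$$ \Lambda_{n}\sim\sqrt{\frac{\pi}{2N}}\left(\frac{2}{e\log 2}\right)^{N}. $$
More precisely, $\Lambda_{n}=\sum_{d=1}^{n}\tau_{d}/d+O(N^{2}\kappa^{N})$, with $\tau_{d}$ given by~\eqref{equation_short}.
\end{theorem}
\begin{proof}
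We begin with the second statement. By Lemma~\ref{lemma_long}, the terms of $\Lambda_{n}$ with $n<d<t_{0}$ have total absolute value $O(N\kappa^{n}\log t_{0})=O(N^{2}\kappa^{N})$. By~\eqref{equation_tail}, those with $d\geq t_{0}$ contribute at most $n!\,ne^{N}\exp(-e^{N})=o(1)$. Since $\sum_{d\leq n}1/d=O(\log N)$, the second statement follows. As $\kappa<\gamma$, it remains to estimate $\sum_{d\leq n}\tau_{d}/d$.

Put
$$ v_{d}=\frac{2^{N}b_{d}}{N^{d}}=\sum_{y\geq 0}2^{N-y-1}(y/N)^{d}. $$
By~\eqref{equation_Bell} and Stirling's formula,
\begin{equation}
  v_{n}\sim\sqrt{\frac{\pi N}{2}}\;\gamma^{N},
  \qquad\text{and}\qquad
  \frac{v_{d-1}}{v_{d}}\sim\frac{N\log 2}{d}\quad\text{as } d\to\infty.
  \label{equation_v}
\end{equation}
The terms of $v_{d}$ with $y\geq N$ add up to $u_{d}$, so $u_{d}\leq v_{d}$. If $d\geq N\log 2$, then $2^{-y}y^{d}$ increases on $[0,N]$, so each of the other terms is at most $1/2$. Thus $u_{d}=v_{d}+O(N)$ for such $d$.

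\begin{claim}
\label{claim_fixed}
For each fixed $r\geq 0$ we have $\tau_{n-r}\sim(1-\log 2)(\log 2)^{r}\,v_{n}$.
\end{claim}
Let $d=n-r$, with $n$ so large that $d>r$. The factor with $\omega=1$ in~\eqref{equation_short} is $N+i-n$. For $\omega\neq 1$, any $d$ consecutive powers of $\omega$ have sum zero, so $\omega+\cdots+\omega^{n}=\omega+\cdots+\omega^{r}$. These $d-1$ numbers have modulus at most $r$, and their sum is $-r$. Taking logarithms, we see that the product of the factors with $\omega\neq 1$ is $(1+O(1/N))(N+i)^{d-1}$, uniformly in $i$. Hence
$$ \tau_{d}=(1+O(1/N))\left(u_{d}-\frac{n}{N}\,u_{d-1}\right). $$
By~\eqref{equation_v}, we have $u_{d}\sim(\log 2)^{r}v_{n}$ and $u_{d-1}\sim(\log 2)^{r+1}v_{n}$. This proves the claim.

\medskip
Let $d_{0}=\lceil 0.9N\rceil$, and note that $(\log 2)/0.9<0.8$. For large $n$, Lemma~\ref{lemma_short} and~\eqref{equation_v} give $\tau_{d}\leq v_{d}\leq 0.8^{n-d}v_{n}$ whenever $d_{0}\leq d\leq n$. Since $u_{d}$ increases with $d$, we also have $\tau_{d}\leq u_{d_{0}}\leq 0.8^{n-d_{0}}v_{n}$ for $d<d_{0}$. So the terms with $d<d_{0}$ contribute $o(v_{n}/N)$. For the others we apply Claim~\ref{claim_fixed} and dominated convergence, and obtain
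\[ \sum_{d=1}^{n}\frac{\tau_{d}}{d}\sim\frac{v_{n}}{N}\sum_{r\geq 0}(1-\log 2)(\log 2)^{r}=\frac{v_{n}}{N}\sim\sqrt{\frac{\pi}{2N}}\;\gamma^{N}. \qedhere \]
\end{proof}

We have $\tau_{d}\leq u_{n}\leq v_{n}$ for $d\leq n$. Together with Lemma~\ref{lemma_long}, this shows that for large $n$,
\begin{equation}
  \tau_{d}\leq 2^{n}\qquad\text{for all } d\geq 1.
  \label{equation_crude}
\end{equation}

\section{Random Eulerian cycles}
\label{section_random}

Our next aim is to show that a very rare kind of walk is unlikely to occur anywhere in a uniformly random Eulerian cycle. We say that an Eulerian cycle {\em contains} a walk if the edges of the walk appear consecutively in it. Throughout this section $n$ is sufficiently large and $1\leq\ell\leq 2^{n}$.

\begin{theorem}
\label{theorem_comparison}
Let $\mB$ be a set consisting of a proportion $\varepsilon$ of all walks of length $\ell$ in $G(n)$. Then a uniformly random Eulerian cycle contains a member of $\mB$ with probability at most $3\,N!\sqrt{\varepsilon}$.
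\end{theorem}

Let $\ww$ be a walk with vertices $x_{0},\ldots,x_{\ell}$ and edges $\sigma_{0},\ldots,\sigma_{\ell-1}$, where $\sigma_{j}$ leads from $x_{j}$ to $x_{j+1}$. Put $m=\lceil n/4\rceil$. An index $j\in[\ell]$ is a {\em return} of $\ww$ if there are $i\leq j$ and $0\leq t<m$, with $(i,t)\neq(j,0)$, such that $G(n)$ has a walk of length $t$ from $x_{j}$ to $x_{i}$. In particular, $j$ is a return if $x_{j}$ has been visited before. Let $\nu(\ww)$ be the number of returns.

\begin{lemma}
\label{lemma_one_walk}
A uniformly random Eulerian cycle contains $\ww$ with probability at most $2N^{1-\ell}e^{3\nu(\ww)}$.
\end{lemma}
\begin{proof}
Write $\nu=\nu(\ww)$ and $r=x_{0}$. We may assume that the edges of $\ww$ are distinct. By the BEST theorem, a random Eulerian cycle, read from $\sigma_{0}$, is generated as follows. Choose a uniformly random arborescence $T$ with root $r$. Then, independently at each vertex, choose a uniformly random order of the $n$ outgoing edges that are neither in $T$ nor equal to $\sigma_{0}$.

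Let $a_{x}$ be the number of $j\in[\ell-1]$ with $x_{j}=x$. Then $a_{x}\leq N$ and $\sum_{x}a_{x}=\ell-1$. For the cycle to begin with $\ww$, the first $\min(a_{x},n)$ edges in the order at $x$ must be prescribed ones. Since $n(n-1)\cdots(n-a+1)\geq(n/e)^{a}$ for $a\leq n$, this has probability at most $n^{-a_{x}}e^{2(a_{x}-1)}$ whenever $1\leq a_{x}\leq N$. Repeated visits are returns. So, given $T$, the cycle begins with $\ww$ with probability at most $n^{1-\ell}e^{2\nu}$.

Call $j\in[\ell-1]$ {\em good} if neither $j$ nor $j+1$ is a return. The number $s$ of good indices is at least $\ell-1-2\nu$. If the cycle begins with $\ww$ and $j$ is good, then $x_{j}\neq r$ and $\sigma_{j}$ is the first edge used at $x_{j}$, so $\sigma_{j}\notin T$. The lemma will follow from the next claim, because
$$ n^{1-\ell}e^{2\nu}\cdot 2(n/N)^{\ell-1-2\nu}\leq 2N^{1-\ell}e^{3\nu}. $$

\begin{claim}
The probability that $T$ contains no edge $\sigma_{j}$ with $j$ good is at most $2(n/N)^{s}$.
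\end{claim}
We use the directed version of the transfer-current determinant of Burton and Pemantle~\cite{BP}. Let $\Delta$ be $NI-A$ with row and column $r$ deleted, and let $Z=\sum_{t\geq 0}(P^{t}-\Omega)$. Since $(I-P)Z=I-\Omega$, we have
$$ N\Delta^{-1}(x,y)=Z(x,y)-Z(r,y)-Z(x,r)+Z(r,r). $$
Write $\one_{x}$ for the indicator vector of $x$. Deleting a good edge $\sigma_{j}$ from the graph subtracts $\one_{x_{j}}(\one_{x_{j}}-\one_{x_{j+1}})^{\top}$ from $\Delta$. By the matrix-tree theorem and the identity $\det(I-XY)=\det(I-YX)$, the probability in the claim is $\det(I-K)$, where $K$ is indexed by the good indices and
$$ K(j,i)=\frac{1}{N}\big(Z(x_{j},x_{i})-Z(x_{j+1},x_{i})-Z(x_{j},r)+Z(x_{j+1},r)\big). $$

Let $Q=\sum_{t<m}P^{t}$ and $\delta=N^{-n/5}$. By Lemma~\ref{lemma_mixing}(a) and~\eqref{equation_tail}, the entries of $Z-Q$ have absolute value at most $t_{0}4^{n}N^{-m}+ne^{N}\exp(-e^{N})\leq\delta$. If $j$ is good, then $Q(x_{j},r)=Q(x_{j+1},r)=0$. Hence $K=K_{0}+K_{1}$, where the entries of $K_{1}$ have absolute value at most $\delta$ and
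$$ K_{0}(j,i)=\frac{1}{N}\big(Q(x_{j},x_{i})-Q(x_{j+1},x_{i})\big). $$
Since $j$ and $j+1$ are not returns, $K_{0}(j,i)=0$ for $i<j$, and $K_{0}(j,j)=1/N$. Thus $\det(I-K_{0})=(n/N)^{s}$.

Let $\|\cdot\|$ denote the largest absolute row sum. The vertices $x_{i}$ with $i$ good are distinct, and the rows of $Q$ have sum $m$, so $\|K_{0}\|\leq 2m/N\leq 0.6$. Also $\|K_{1}\|\leq\ell\delta\leq 0.1$. It follows that $|\tr K^{p}-\tr K_{0}^{p}|\leq\ell^{2}\delta\,p\,(0.7)^{p-1}$ for $p\geq 1$. Expanding the logarithms of the determinants, we find
$$ \det(I-K)=\det(I-K_{0})\exp\big(O(\ell^{2}\delta)\big). $$
Since $\ell^{2}\delta\leq 4^{n}N^{-n/5}\to 0$, this proves the claim.
\end{proof}

\begin{lemma}
\label{lemma_returns}
If $\ww$ is a uniformly random walk of length $\ell$, then $\Exp\,e^{6\nu(\ww)}\leq 2$.
\end{lemma}
\begin{proof}
The vertices $x_{0},x_{1},\ldots$ form a stationary Markov chain with transition matrix $P$. Put $\theta=(4/N)^{n}$. By Lemma~\ref{lemma_mixing}(a), $\theta$ bounds the entries of $P^{t}$ for $t\geq n$, and so it also bounds $1/n!$. Fix $j$, and condition on $x_{0},\ldots,x_{j-2n}$; if $j<2n$, there is no conditioning. For a pair $(i,t)$ as in the definition of a return, we bound the probability that there is a walk of length $t$ from $x_{j}$ to $x_{i}$.

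If $i\leq j-n$, condition further on all vertices up to $x_{j-n}$. At most $N^{t}$ vertices have a walk of length $t$ to $x_{i}$, so the probability is at most $\theta N^{t}$.

If $i>j-n$, then $x_{i}$ takes each value with probability at most $\theta$. Given $x_{i}$, there are $N^{j-i}$ equally likely walks up to time $j$. Each of these for which the event occurs can be completed to a closed walk of length $j-i+t\geq 1$ starting at $x_{i}$. By~\eqref{equation_crude}, the probability is at most
$$ \theta\,W_{j-i+t}/N^{j-i}=\theta N^{t}\tau_{j-i+t}\leq\theta N^{t}2^{n}. $$

Summing over $(i,t)$, the conditional probability that $j$ is a return is at most
$$ (\ell+1)\,m\,\theta N^{m}2^{n}\leq N^{-n/2}. $$
Whether $j$ is a return depends only on $x_{0},\ldots,x_{j}$. Let $\nu_{c}$ be the number of returns congruent to $c$ modulo $2n$. Successive conditioning gives $\Exp\,e^{12n\nu_{c}}\leq(1+e^{12n}N^{-n/2})^{\ell}\leq 2$. By H\"older's inequality, $\Exp\,e^{6\nu}\leq\prod_{c}(\Exp\,e^{12n\nu_{c}})^{1/(2n)}\leq 2$.
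\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_comparison}]
There are $N!\,N^{\ell-1}$ walks of length $\ell$. By Lemma~\ref{lemma_one_walk}, the probability is at most
$$ \sum_{\ww\in\mB}2N^{1-\ell}e^{3\nu(\ww)}=2\,N!\;\Exp\big(e^{3\nu(\ww)}\,\one_{\ww\in\mB}\big). $$
By the Cauchy--Schwarz inequality and Lemma~\ref{lemma_returns}, this is at most $2\,N!\sqrt{2\varepsilon}$.
\end{proof}

\section{Universal cycles}
\label{section_universal}

The obstacle to turning an Eulerian cycle into a universal cycle is a string of inequalities that runs all the way around it. Hurlbert~\cite{Hurlbert} and Kirsch, Lidick\'y, Sibley and Sprangel~\cite{KLSS} avoid this by building a special segment into the cycle. We show that in a typical Eulerian cycle every segment of length about $2N^{3}\log N$ already stops all such strings.

Let $g(1),\ldots,g(\ell+n)$ realize a walk of length $\ell$. A {\em chain} is an increasing sequence of positions, with consecutive differences at most $n$, along which $g$ is monotone. This notion depends only on the walk. We say that the walk is {\em crossed} if some chain starts in $[n]$ and ends in $\{\ell+1,\ldots,\ell+n\}$.

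\begin{lemma}
\label{lemma_crossed}
The proportion of walks of length $\ell$ that are crossed is at most $2n(n/N)^{\lfloor\ell/n\rfloor}$.
\end{lemma}
\begin{proof}
Call a position {\em marked} if it is the end of a chain that starts in $[n]$ and along which $g$ increases. Thus all positions in $[n]$ are marked, and $t>n$ is marked exactly when $g(s)<g(t)$ for some marked $s$ with $t-n\leq s<t$.

We claim that if $t$ is marked, $|s-t|\leq n$ and $g(s)>g(t)$, then $s$ is marked. This is clear if $s\leq n$ or $s>t$. Otherwise $n<s<t$, and a chain that marks $t$ does not contain $s$, since its values are at most $g(t)$. So it jumps over $s$ from a marked position $s'$ with $s-n<s'<s$ and $g(s')<g(s)$. This proves the claim.

Hence, if $k$ of the positions $t-n,\ldots,t-1$ are marked, they carry the $k$ largest values among these positions. Then $t$ is marked for exactly $k$ of the $N$ choices of the next edge. So the probability $y_{t}$ that $t$ is marked in a random walk satisfies
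$$ y_{t}=(y_{t-1}+\cdots+y_{t-n})/N\qquad\text{for } t>n. $$
By induction, $y_{t}\leq(n/N)^{q}$ for $t>qn$. Now sum over the last $n$ positions. Chains along which $g$ decreases satisfy the same bound, by symmetry.
\end{proof}

\begin{lemma}
\label{lemma_lift}
If an Eulerian cycle contains no crossed walk of length $\ell$, then it comes from a universal cycle with letters in $[\ell]$.
\end{lemma}
\begin{proof}
Repeat the cycle to get a bi-infinite walk, and realize this walk by $g:\Zzz\to\Rrr$. Form a directed graph on $\Zzz$ with an arc from $s$ to $t$ if $|s-t|\leq n$ and $g(s)<g(t)$. It has no directed cycles. Its arcs are determined by the walk, so it is invariant under translation by $N!$.

Suppose that a directed path leads from $a$ to $b$, where $b-a\geq\ell$. Keep only those vertices of the path that are larger than all earlier ones. They form a chain from $a$ to a position at least $b$. An initial part of this chain shows that the walk on the positions $a,\ldots,a+\ell+n-1$ is crossed, a contradiction. The case $a-b\geq\ell$ is excluded in the same way, by keeping the vertices that are smaller than all earlier ones. So any two vertices on a directed path are at distance less than $\ell$, and a directed path has at most $\ell$ vertices.

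Let $f(t)$ be the largest number of vertices on a directed path ending at $t$. Then $f$ takes values in $[\ell]$, has period $N!$, and increases along every arc. Thus $f$ and $g$ have the same relative order on any $N$ consecutive positions, and $f(1)\cdots f(N!)$ is the required universal cycle.
\end{proof}

\begin{theorem}
\label{theorem_universal}
All but a proportion $O(Ne^{-N})$ of the Eulerian cycles in $G(N-1)$ come from universal cycles for $\SSSS_{N}$ on at most $2N^{3}\log N$ symbols. Consequently, the number of inequivalent universal cycles for $\SSSS_{N}$ is
$$ U_{N}=\big(1-O(Ne^{-N})\big)E_{N-1}
 =(N!)^{(N-1)!}\exp\left(-(1+o(1))\sqrt{\frac{\pi}{2N}}\left(\frac{2}{e\log 2}\right)^{N}\right). $$
\end{theorem}
\begin{proof}
Let $\ell=\lfloor 2N^{3}\log N\rfloor$. For large $n$ we have $\ell\leq 2^{n}$ and $\lfloor\ell/n\rfloor\geq 2N^{2}\log N$. Since $n/N\leq e^{-1/N}$, Lemma~\ref{lemma_crossed} shows that a proportion at most $2nN^{-2N}$ of the walks of length $\ell$ are crossed. By Theorem~\ref{theorem_comparison}, a random Eulerian cycle contains one of them with probability at most
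$$ 3\sqrt{2n}\;N!/N^{N}=O(Ne^{-N}). $$
The first statement now follows from Lemma~\ref{lemma_lift}, and the second from Theorem~\ref{theorem_asymptotic}.
\end{proof}

\section{Open problems}
\label{section_open}

We end with three questions raised by these results.

\begin{question}
For which partitions $\mu$ does $\det(NI-J_{\mu})$ have a closed form? How fast does the largest prime factor of $E_{n}$ grow?
\end{question}

\begin{question}
The least number of symbols needed for a typical Eulerian cycle lies between $N+1$ and $2N^{3}\log N$. What is its order of magnitude?
\end{question}

\begin{question}
One can also count universal cycles without identifying equivalent ones. What proportion of the cyclic arrangements of $1,2,\ldots,N!$ are universal cycles for $\SSSS_{N}$? Is it $e^{-(1+o(1))N!}$?
\end{question}

\end{document}
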